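\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\!\!}

\newenvironment{pf}{\par\medskip\noindent{\em Proof. }}{\hfill $\square$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\em Proof of #1. }}{\hfill $\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}

\title{Residually free 3-manifolds via normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wilton's classification of the prime, compact 3-manifolds with incompressible toral boundary and residually free fundamental group. A count of normal discs, going back to Kneser, takes the place of the torus decomposition, hyperbolization, Mostow rigidity and the structure theory of limit groups.
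\end{abstract}

A group is \emph{residually free} if each of its non-trivial elements survives under some homomorphism to a free group. Most surface groups have this property, and so do their products with $\Z$. Answering a question of Potyagailo, Wilton \cite{W} showed that prime 3-manifolds with toral boundary supply almost nothing else.

\begin{mainthm}[Wilton]
Let $M$ be a prime, compact 3-manifold whose boundary, possibly empty, consists of incompressible tori. The group $\pi_1(M)$ is non-trivial and residually free exactly when $M$ is
\begin{enumerate}
\item a product $\Sigma\times S^1$, with $\Sigma$ an orientable surface; or
\item a circle bundle with trivial monodromy over a non-orientable surface $\Sigma$, where $\chi(\Sigma)<-1$ or $\partial\Sigma\neq\emptyset$; or
\item the non-trivial circle bundle with trivial monodromy over the projective plane.
\end{enumerate}
\end{mainthm}

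This is the form in which the theorem is proved in \cite[Proposition 2.4 and Theorem 2.10]{W}. The introduction of \cite{W} omits the alternative $\partial\Sigma\neq\emptyset$, which is needed, for instance, for the product of a M\"obius band and a circle.

The difficulty is to show that $\pi_1(M)$ has non-trivial centre. Wilton cuts $M$ along its canonical tori and treats the pieces and the gluings in turn. To exclude atoroidal pieces he combines Thurston's hyperbolization theorem, Mostow rigidity and Sela's splitting theorem for limit groups \cite{Sela}. An alternative due to Bridson \cite[\S2.8]{W} adds the theorem of \cite{BHMS} on subgroups of products of limit groups. Later work offers other ways to exclude non-abelian limit groups: they have negative Euler characteristic \cite{Koch}, and they are not fundamental groups of closed aspherical manifolds of dimension at least three \cite{FM}. All of these routes rest on the structure theory of limit groups developed in \cite{KM,Sela}.

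The proof given here uses none of that theory, and no geometric structure on $M$. Its main step, theorem \ref{t:short}, says that if $M$ is irreducible and has a triangulation with $t$ tetrahedra, then every homomorphism from $\pi_1(M)$ onto a non-abelian free group kills an essential loop of at most $40t$ edges. Indeed, the homomorphism is dual to a normal surface, and all but $10t$ of the sides of its normal discs face a parallel disc. If the exceptional discs carried no essential loop, the complement of the surface would be an interval bundle and the image would be cyclic. A few lines of group theory then give a central element, and classical theorems of Stallings and Nielsen give the circle bundle.

The count of discs is due to Kneser \cite{Kn} and Haken \cite{Ha}. The closest form of it that we know is the finiteness theorem for guts of Boileau, Rubinstein and Wang \cite[Theorem 2.3]{BRW}, whose proof also plugs an interval bundle with balls. What appears to be new is its application to homomorphisms to free groups. The use of coherence to rule out $F_2\times F_2$ is taken from Bridson's argument. The elementary lemma \ref{l:basic} and the calculation in subsection \ref{ss:bundles} are also in \cite{W}, and are proved again here.

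Section \ref{s:groups} contains the group theory and section \ref{s:manifolds} the topology. Section \ref{s:boundary} explains where the hypothesis on the boundary enters.

\section{Residually free groups}\label{s:groups}

Write $F_2$ for the free group of rank two. Residual freeness passes to subgroups and to direct products, and residually free groups are torsion-free. The next two lemmas are in the spirit of B.~Baumslag \cite{BB}.

\begin{lem}\label{l:basic}
In a residually free group, two elements that do not commute form a basis of a free subgroup. Consequently:
\begin{enumerate}
\item[(a)] if $g^n$ commutes with $h$ for some $n\neq0$, then $g$ commutes with $h$;
\item[(b)] abelian normal subgroups are central.
\end{enumerate}
\end{lem}
\begin{pf}
Suppose $[g,h]\neq1$, and choose a homomorphism $f$ to a free group with $f([g,h])\neq1$. Non-commuting elements of a free group satisfy no non-trivial relation. This applies to $f(g)$ and $f(h)$, so $g$ and $h$ satisfy none either. In particular $[g^n,h]\neq1$ and $[g,hgh^{-1}]\neq1$, which gives (a) and (b).
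\end{pf}

\begin{lem}\label{l:centreless}
Let $G$ be a non-trivial residually free group with trivial centre and no subgroup isomorphic to $F_2\times F_2$. For every finite set $X\subset G\smallsetminus1$, some homomorphism from $G$ to a free group has non-abelian image and kills no element of $X$.
\end{lem}
\begin{pf}
By lemma \ref{l:basic}, every non-trivial normal subgroup of $G$ is non-abelian and so contains $F_2$. Two normal subgroups with trivial intersection generate their direct product. Hence any two non-trivial normal subgroups of $G$ intersect non-trivially, and by induction so do any finitely many. Choose $g\neq1$ lying in $[G,G]$ and in the normal closure of each element of $X$. Any homomorphism to a free group that does not kill $g$ is as required.
\end{pf}

We quote two classical facts about surface groups.

\begin{thm}\label{t:surfaces}
\begin{enumerate}
\item[(a)] If a compact surface is orientable, has non-empty boundary, or has Euler characteristic less than $-1$, then its fundamental group is residually free \cite{GB,BB}; see also \cite{CG}.
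\item[(b)] Elements $a,b,c$ of a free group with $a^2b^2c^2=1$ commute \cite{Ly}.
\end{enumerate}
\end{thm}

\section{3-manifolds}\label{s:manifolds}

We work in the piecewise linear category. Manifolds are compact and need not be orientable. They are connected, except that embedded surfaces may have several components.

\subsection{Circle bundles}\label{ss:bundles}

A circle bundle $M$ with trivial monodromy over a surface $\Sigma$ is determined by its Euler class in $H^2(\Sigma;\Z)$. In particular it is a product if $\partial\Sigma\neq\emptyset$. If $\Sigma$ is closed, $\pi_1(M)$ is generated by the fibre $z$ and lifts of the standard generators of $\pi_1(\Sigma)$. The relations say that $z$ is central and that
\[
\prod_i[a_i,b_i]=z^e\quad(e\in\Z)\qquad\mbox{or}\qquad\prod_i a_i^2=z^e\quad(e\in\{0,1\}),
\]
according as $\Sigma$ is orientable or not. The bundle is trivial exactly when $e=0$.

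\begin{prop}\label{p:bundles}
The manifolds listed in the main theorem have non-trivial, residually free fundamental groups. Conversely, let $M$ be a circle bundle with trivial monodromy over a surface $\Sigma$ with $\chi(\Sigma)<0$. If $\pi_1(M)$ is residually free, then $M$ is on the list.
\end{prop}
\begin{pf}
Theorem \ref{t:surfaces}(a) deals with the products on the list. Over a closed non-orientable base, there is a homomorphism $\pi_1(M)\to\Z$ with $z\mapsto2$, $a_1\mapsto e$ and $a_i\mapsto0$ for $i>1$. It is injective on $\langle z\rangle$, so $\pi_1(M)$ embeds in $\pi_1(\Sigma)\times\Z$. This completes case 2. In case 3 the group is $\langle a_1,z\mid a_1^2=z\rangle\cong\Z$.

For the converse we may assume that $\Sigma$ is closed. Since $\chi(\Sigma)<0$, the group $\pi_1(M)$ is non-abelian and $z\neq1$. So some homomorphism to a free group does not kill $z$, and every such homomorphism has infinite cyclic image because $z$ is central. If $\Sigma$ is orientable, this forces $e=0$. If $\chi(\Sigma)=-1$, the homomorphisms that do kill $z$ also have abelian image, by theorem \ref{t:surfaces}(b). Then no commutator survives in a free group, a contradiction.
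\end{pf}

\subsection{Short loops}\label{ss:short}

Throughout this subsection, $M$ is an irreducible 3-manifold with incompressible toral boundary and torsion-free fundamental group. It contains no two-sided projective plane, since a loop that reversed the orientation of such a plane would reverse that of $M$ and have order two. Fix a simplicial triangulation of $M$ with $t$ tetrahedra. A loop is \emph{essential} if it is not null-homotopic in $M$, and \emph{short} if it is freely homotopic to a closed path of at most $40t$ edges of the triangulation. There are only finitely many free homotopy classes of short loops.

An \emph{essential surface} is a properly embedded, two-sided surface $S\subset M$ that is incompressible and boundary-incompressible and has no sphere or disc components. Cutting $M$ along $S$ gives \emph{pieces}. The \emph{sides} of a piece are the copies of components of $S$ in its boundary. We use two standard facts.

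First, by the loop theorem, each component of $S$ is $\pi_1$-injective \cite[Chapter 6]{He}. So each component contains an essential loop and does not lie in a ball, and it follows that the pieces are irreducible. It also follows that the curves of $\partial S$ are essential, so they cut each boundary torus that they meet into annuli.

Second, $S$ can be isotoped to be \emph{normal}, meaning that it meets each tetrahedron in triangles and quadrilaterals of the standard types. The normalizing moves do not increase the number of points in which $S$ meets any edge. See \cite{Ha} or \cite[\S3.3]{Ma}.

The first lemma is the usual construction of a surface dual to a homomorphism.

\begin{lem}\label{l:dual}
Let $f$ be a homomorphism from $\pi_1(M)$ to a free group, with non-abelian image. There is an essential surface $S$ such that $f$ kills every loop in $S$ and some piece has at least three sides.
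\end{lem}
\begin{pf}
Realize $f$ by a map from $M$ to a wedge of circles, and let $S$ be the preimage of one generic point from each circle. Then $S$ is two-sided, and $f$ kills every loop in $M\smallsetminus S$. This property survives a compression or boundary-compression, since a loop in the new complement can be homotoped into the old one. It also survives discarding a sphere or disc, together with the components inside the ball that it cuts off. Finitely many such moves make $S$ essential. Loops in $S$ can be pushed off $S$, so $f$ kills them.

Let $\Gamma$ be the graph with a vertex for each piece and an edge for each component of $S$. Killing the loops in $M\smallsetminus S$ turns $\pi_1(M)$ into $\pi_1(\Gamma)$, so $f$ factors through $\pi_1(\Gamma)$. Thus $\pi_1(\Gamma)$ is not cyclic, and $\Gamma$ has a vertex of valence at least three.
\end{pf}

The second lemma is the heart of the proof.

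\begin{lem}\label{l:count}
Let $S$ be an essential surface. If some piece $W$ has at least three sides, then $S$ contains a short essential loop.
\end{lem}
\begin{pf}
Isotope $S$ so that $\partial S$ meets the edges of the triangulation in as few points as possible, and then make $S$ normal. Consider a segment of an edge in $\partial M$ between consecutive points of $\partial S$. It lies in one of the annuli into which $\partial S$ cuts $\partial M$, and
\begin{itemize}
\item[$(*)$] it joins the two different boundary circles of that annulus.
\end{itemize}
Otherwise it would cut off a disc, and pushing $\partial S$ across this disc would remove at least two intersections with edges.

\medskip\noindent\emph{The exceptional discs.}
In each tetrahedron the normal discs form at most five stacks of parallel discs. Call the product region between consecutive discs of a stack a \emph{block}. Let $R$ be the union of the sides of $W$. It is tiled by copies of normal discs. Let $U\subset R$ be the union of the tiles that are not the top or bottom of a block. Each stack contributes at most two such tiles, so $U$ has at most $10t$ tiles and at most $40t$ edges.

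Suppose that $U$ contains an essential loop. Then so does its 1-skeleton, and a shortest such loop is embedded. It therefore consists of at most $40t$ arcs, each lying in a triangle of the triangulation. Slide the points of $S$ on each edge of the triangulation to a chosen endpoint of that edge. Each arc becomes homotopic to an edge or a constant path, so the loop is short, as required.

It remains to assume that $U$ contains no essential loop, and to deduce that $W$ has at most two sides.

\medskip\noindent\emph{The interval bundle.}
The blocks in $W$ fit together to form an interval bundle over a 2-complex. Delete a thin fibred neighbourhood of the set where the blocks meet the other regions into which the triangulation divides $W$. What remains is an interval bundle $E$ over a compact, possibly disconnected, surface. Its horizontal boundary $\partial_hE=E\cap R$ is the complement in $R$ of an open regular neighbourhood of $U$.

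By $(*)$, the fibres of $E$ that lie in $\partial M$ are spanning arcs of the annuli of $W\cap\partial M$. So the fibration extends over all these annuli, and over a thin collar of them. Add this collar to $E$. Now the frontier of $E$ in $W$ misses $\partial M$, and consists of vertical annuli and M\"obius bands. The closure $N$ of $R\smallsetminus\partial_hE$ lies in a regular neighbourhood of $U$, so it contains no essential loop.

\medskip\noindent\emph{Filling in the holes.}
As $S$ is $\pi_1$-injective, each circle of $\partial N$ bounds a disc in $R$. No side is a sphere, so any two of these discs are nested or disjoint. Call the maximal ones \emph{holes}, and define the \emph{body} of a side to be what is left after removing the interiors of its holes. A body is connected and has no circle of $\partial N$ in its interior, so it is a component of $N$ or of $\partial_hE$. It contains an essential loop, so it is a component of $\partial_hE$. All components of $\partial_hE$ other than bodies lie in holes.

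Let $E_0$ be a component of $E$ containing a body. If $\partial_hE_0$ has a second component, then $E_0$ is a product, so that component also contains an essential loop and is a body. Thus $\partial_hE_0$ consists of one or two bodies.

Let $V$ be a component of the frontier of $E_0$, and cap off its boundary circles with the holes that they bound. The result cannot be a two-sided projective plane, so $V$ is an annulus and the result is a sphere. This sphere bounds a ball in $W$. The ball does not contain $E_0$, which contains an essential loop, so it lies on the other side of $V$. The union of $E_0$ with these balls is open and closed in $W$, hence is all of $W$. Therefore $R$ consists of one or two bodies and their holes, and $W$ has at most two sides.
\end{pf}

Together the two lemmas prove the following.

\begin{thm}\label{t:short}
Let $M$ be a triangulated, irreducible 3-manifold with incompressible toral boundary and torsion-free fundamental group. Every homomorphism from $\pi_1(M)$ to a free group with non-abelian image kills a short essential loop.
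\end{thm}

\subsection{The centre}

\begin{prop}\label{p:centre}
Let $M$ be an irreducible 3-manifold with incompressible toral boundary. If $\pi_1(M)$ is non-trivial and residually free, then its centre is non-trivial.
\end{prop}
\begin{pf}
Finitely generated subgroups of 3-manifold groups are finitely presented \cite{Sc}, whereas $F_2\times F_2$ has a finitely generated subgroup that is not \cite{St2}. So $\pi_1(M)$ does not contain $F_2\times F_2$. Triangulate $M$, and let $X$ contain one element of $\pi_1(M)$ for each of the finitely many classes of short essential loops. If the centre were trivial, lemma \ref{l:centreless} would contradict theorem \ref{t:short}.
\end{pf}

\subsection{Conclusion}

To pass from a central element to a circle bundle we use two classical theorems.

\begin{thm}[Stallings \cite{St1}; see {\cite[Chapter 11]{He}}]\label{t:stallings}
Let $M$ be an irreducible 3-manifold, and let $\pi_1(M)\to\Z$ be a surjection whose kernel $K$ is finitely generated and is not $\Z/2$. Then $M$ is the mapping torus of a homeomorphism of a surface $Y$, with $\pi_1(Y)=K$.
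\end{thm}

\begin{thm}[Nielsen \cite{Ni}; see \cite{Ep,Ke,Zi}]\label{t:nielsen}
Let $Y$ be a surface with $\chi(Y)<0$. A homeomorphism of $Y$ that has finite order in $\mathrm{Out}(\pi_1(Y))$ is isotopic to a periodic isometry of some hyperbolic metric with geodesic boundary.
\end{thm}

\begin{pfof}{the main theorem}
Proposition \ref{p:bundles} gives one direction. For the other, suppose that $G=\pi_1(M)$ is non-trivial and residually free.

A prime manifold that is not irreducible is a 2-sphere bundle over the circle \cite[Chapter 3]{He}. The product bundle is in case 1. The twisted bundle is the mapping torus of the antipodal map, which is the manifold of case 3. So assume that $M$ is irreducible.

By proposition \ref{p:centre}, $G$ has a central element $z\neq1$. A homomorphism to a free group that does not kill $z$ has cyclic image, so there is a surjection $\phi:G\to\Z$ with $\phi(z)=n\neq0$. Let $K=\ker\phi$. The subgroup $\phi^{-1}(n\Z)=K\times\langle z\rangle$ has finite index in $G$, so $K$ is finitely generated. By theorem \ref{t:stallings}, $M$ is the mapping torus of a homeomorphism $h:Y\to Y$ with $\pi_1(Y)=K$. Since $z$ is central, $h^n$ is trivial in $\mathrm{Out}(K)$.

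Suppose first that $K$ is abelian. By lemma \ref{l:basic}(b), $h$ acts trivially on $K$. The hypotheses on $M$ prevent $Y$ from being a sphere, a disc or a projective plane, so it is a torus, an annulus or a M\"obius band. Hence $h$ is isotopic to the identity or, for the annulus, to the reflection in the core circle. So $M$ is the product of a circle with a torus, an annulus or a M\"obius band, and is on the list.

Now suppose that $K$ is non-abelian. Then $K$ contains $F_2$, so $\chi(Y)<0$. By theorem \ref{t:nielsen} we may take $h$ to be a hyperbolic isometry of finite order $m$. We claim that $\langle h\rangle$ acts freely.

Suppose that $h^k$ fixes a point $p$. The flow line of the suspension from $p$ closes up at time $k$, giving an element $g\in\pi_1(M,p)$ that acts on $K=\pi_1(Y,p)$ as $h^k$ does. So $g^m$ centralizes $K$, and by lemma \ref{l:basic}(a) so does $g$. Lift $h^k$ to the universal cover of $Y$ so that it fixes a lift $\tilde p$ of $p$. This isometry commutes with $K$, so it fixes the orbit $K\tilde p$ pointwise. As $K$ is not cyclic, the orbit does not lie in a geodesic. Hence $h^k$ is the identity, proving the claim.

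The flow lines therefore make $M$ a circle bundle over the surface $\Sigma=Y/\langle h\rangle$. The flow orients the fibres, so the monodromy is trivial, and $\chi(\Sigma)=\chi(Y)/m<0$. By proposition \ref{p:bundles}, $M$ is on the list.
\end{pfof}

\section{More general boundary}\label{s:boundary}

In subsection \ref{ss:short}, the assumption that $\partial M$ is toral served only to make $\partial S$ cut it into annuli, which could then be absorbed into the interval bundle. The assumption cannot be dropped. Let $M=\Sigma\times[0,1]$, with $\Sigma$ closed and orientable of genus at least two. Then $\pi_1(M)$ satisfies the hypotheses of lemma \ref{l:centreless}, so no finite set of essential loops can play the role of the short ones in theorem \ref{t:short}.

\begin{thebibliography}{99}
\small

\bibitem{BB} B.~Baumslag, Residually free groups, \emph{Proc. London Math. Soc. (3)} 17 (1967), 402--418.

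\bibitem{GB} G.~Baumslag, On generalised free products, \emph{Math. Z.} 78 (1962), 423--438.

\bibitem{BRW} M.~Boileau, J.~H.~Rubinstein and S.~Wang, Finiteness of 3-manifolds associated with non-zero degree mappings, arXiv:math/0511541.

\bibitem{BHMS} M.~R.~Bridson, J.~Howie, C.~F.~Miller III and H.~Short, Subgroups of direct products of limit groups, \emph{Ann. of Math. (2)} 170 (2009), 1447--1467.

\bibitem{CG} C.~Champetier and V.~Guirardel, Limit groups as limits of free groups, \emph{Israel J. Math.} 146 (2005), 1--75.

\bibitem{Ep} D.~B.~A.~Epstein, Curves on 2-manifolds and isotopies, \emph{Acta Math.} 115 (1966), 83--107.

\bibitem{FM} J.~Fruchter and I.~Morales, Virtual homology of limit groups and profinite rigidity of direct products, arXiv:2209.14925.

\bibitem{Ha} W.~Haken, Theorie der Normalfl\"achen, \emph{Acta Math.} 105 (1961), 245--375.

\bibitem{He} J.~Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

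\bibitem{Ke} S.~P.~Kerckhoff, The Nielsen realization problem, \emph{Ann. of Math. (2)} 117 (1983), 235--265.

\bibitem{KM} O.~Kharlampovich and A.~Myasnikov, Irreducible affine varieties over a free group I, II, \emph{J. Algebra} 200 (1998), 472--516, 517--570.

\bibitem{Kn} H.~Kneser, Geschlossene Fl\"achen in dreidimensionalen Mannigfaltigkeiten, \emph{Jahresber. Deutsch. Math.-Verein.} 38 (1929), 248--260.

\bibitem{Koch} D.~H.~Kochloukova, On subdirect products of type $FP_m$ of limit groups, \emph{J. Group Theory} 13 (2010), 1--19.

\bibitem{Ly} R.~C.~Lyndon, The equation $a^2b^2=c^2$ in free groups, \emph{Michigan Math. J.} 6 (1959), 89--95.

\bibitem{Ma} S.~Matveev, \emph{Algorithmic Topology and Classification of 3-Manifolds}, Springer, 2003.

\bibitem{Ni} J.~Nielsen, Abbildungsklassen endlicher Ordnung, \emph{Acta Math.} 75 (1942), 23--115.

\bibitem{Sc} G.~P.~Scott, Finitely generated 3-manifold groups are finitely presented, \emph{J. London Math. Soc. (2)} 6 (1973), 437--440.

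\bibitem{Sela} Z.~Sela, Diophantine geometry over groups I: Makanin--Razborov diagrams, \emph{Publ. Math. IH\'ES} 93 (2001), 31--105.

\bibitem{St1} J.~Stallings, On fibering certain 3-manifolds, in \emph{Topology of 3-Manifolds and Related Topics}, Prentice-Hall, 1962, 95--100.

\bibitem{St2} J.~Stallings, A finitely presented group whose 3-dimensional integral homology is not finitely generated, \emph{Amer. J. Math.} 85 (1963), 541--543.

\bibitem{W} H.~Wilton, Residually free 3-manifolds, \emph{Algebr. Geom. Topol.} 8 (2008), 2031--2047. Numbering follows arXiv:0802.0883, version of September 2008.

\bibitem{Zi} H.~Zieschang, \emph{Finite Groups of Mapping Classes of Surfaces}, Lecture Notes in Math. 875, Springer, 1981.

\end{thebibliography}

\end{document}
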